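\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rk}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\dv}{div}

\title[Convergence of spacey random walks]{Sharp conditions on the order and the number of states for the convergence of spacey random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orders and the numbers of states for which the occupation measure of a spacey random walk with a positive transition tensor always converges. For third-order tensors on three states, we prove almost sure convergence to a $Z$-eigenvector, without any contraction or uniqueness assumption. This follows from the construction of an area form which is contracted by the associated differential equation. In every larger format, we exhibit an open set of tensors for which the walk almost surely fails to converge, although the stochastic eigenvector is unique and attracts every orbit of the power method.
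\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}

The subject of this article is the long time behaviour of the \emph{spacey random walk} of Benson, Gleich and Lim~\cite{BGL}. Fix $N\ge2$ and $m\ge3$. A \emph{stochastic tensor of format $(N,m)$} is a nonnegative array $P=(P_{ijk_1\cdots k_{m-2}})$, with indices in $\{1,\dots,N\}$, whose sums over the first index equal $1$. For $x$ in the simplex $\Delta$ of probability vectors on $\{1,\dots,N\}$, it defines the column-stochastic matrix
\[
 M(x)_{ij}=\sum_{k_1,\dots,k_{m-2}}P_{ijk_1\cdots k_{m-2}}\,x_{k_1}\cdots x_{k_{m-2}}.
\]
At each step, the walk draws $m-2$ states independently from its own past, and moves as a Markov chain of order $m-1$ would do if these states had just been visited. Formally, with $(e_k)$ the canonical basis, $X_0$ an arbitrary state and $\mathcal F_n=\sigma(X_0,\dots,X_n)$,
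\begin{equation}\label{eq:walk}
 \PP(X_{n+1}=i\,|\,\mathcal F_n)=M(w_n)_{iX_n},\qquad w_n:=\frac1{n+N}\Big(\sum_{k=1}^Ne_k+\sum_{s=1}^ne_{X_s}\Big).
\end{equation}

\medskip
Our standing assumption, which holds in particular when all entries of $P$ are positive, is the following.
\begin{enumerate}[label=$\mathbf{(H)}$,ref=$\mathbf{(H)}$]
 \item\label{H} For every $k$, the matrix $M(e_k)$ is irreducible.
\end{enumerate}
Since $M(x)\ge x_k^{m-2}M(e_k)$, every $M(x)$ is then irreducible, and we denote by $\pi(x)$ its stationary distribution. By the work of Bena\"im~\cite{B97}, the occupation measure $w_n$ is governed by the ordinary differential equation
\begin{equation}\label{eq:ODE}
 \dot x=V(x),\qquad V(x):=\pi(x)-x.
\end{equation}
The equilibria of~\eqref{eq:ODE} are the fixed points in $\Delta$ of the map $\Phi(x):=M(x)x$, that is, the stochastic \emph{$Z$-eigenvectors} of $P$. They were proposed in~\cite{LN} as low-memory substitutes for the stationary laws of higher-order chains, and are used in ranking~\cite{GLY} and clustering~\cite{WBG}. The iteration of $\Phi$ is known as the \emph{power method}. The walk was introduced in order to interpret these vectors as limiting frequencies, so the basic question about it is whether $w_n$ has a limit.

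\medskip
Sampling from the occupation measure is also how quasistationary distributions are approximated in~\cite{AFP,BCP}. There, the differential equation reduces to a linear one, and no such reduction is available for~\eqref{eq:ODE}. Convergence is established in~\cite{BGL} in two situations: for two states, and for the \emph{spacey random surfer}, which follows $P$ with probability $\theta$ and otherwise restarts from a fixed law, provided that $\theta<1/(m-1)$. The general case is left open. Further contraction criteria for stochastic tensors are given in~\cite{FT}. Such criteria force the eigenvector to be unique, which is not the case in general~\cite{GLY}.

In the negative direction, Bena\"im~\cite{B97} found vertex-reinforced random walks with a non-convergent occupation measure, but their transition probabilities are not polynomial in $w_n$. Benson and Gleich~\cite[Section~2.2]{BG} report, citing a personal communication of Peterson, that differential equations of the type~\eqref{eq:ODE} may have no attractor. They give neither an example nor its format, and we know of no published one. The observation that convergence can fail at all should nevertheless be credited to Peterson. Our aim is to find exactly in which formats it can fail.

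\subsection{Convergence with three states}

Our first main result covers the smallest format left open.

\begin{theo}[Convergence for $N=m=3$]\label{theo:cv}
 Let $P$ be a stochastic tensor of format $(3,3)$ satisfying~\ref{H}. Then $P$ has finitely many stochastic $Z$-eigenvectors, every solution of~\eqref{eq:ODE} converges to one of them, and $w_n$ converges almost surely to one of them. If $P$ is positive, then almost surely the Jacobian of $V$ at $\lim_n w_n$ has no eigenvalue with positive real part.
\end{theo}

In particular, a third-order surfer on three states with a positive restart law converges for every $\theta<1$, and not only for $\theta<1/2$. Let us comment on the two parts of the proof.

\medskip
$\rhd$ \textit{Area contraction:} The main step is to find a Dulac function for~\eqref{eq:ODE}, that is, a density $\rho>0$ such that $\dv(\rho V)<0$. For the quadratic field $\Phi(x)-x$, which is a bimolecular mass-action system, limit cycles are excluded by the classical density $1/(x_1x_2x_3)$, see P\'ota~\cite{Pota} and Boros and Hofbauer~\cite{BoH}. The field $V$ is rational and requires a different construction. We attach to $P$ an oriented graph on the three states, and use one of three explicit densities according to the shape of this graph (Proposition~\ref{prop:dulac}).

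\medskip
$\rhd$ \textit{Identification of the limit set:} The limit set of $w_n$ is chain recurrent for~\eqref{eq:ODE}. Such sets are described in the plane by Bena\"im and Hirsch~\cite{BH}, and area contraction leaves only the equilibria.

\begin{rk}
 Assumption~\ref{H} is stronger than Property~B of~\cite{BGL}, which allows degeneracies on the boundary of $\Delta$. We do not treat these degenerate tensors.
\end{rk}

\subsection{Non-convergence in larger formats}

Adding one state, or one index, destroys the conclusion of Theorem~\ref{theo:cv}. It is observed in~\cite{BGL} that~\eqref{eq:ODE} may converge while the power method does not. Our examples show that the opposite also occurs.

\begin{theo}[Almost sure non-convergence]\label{theo:ncv}
 Let $N\ge3$ and $m\ge3$, with $(N,m)\ne(3,3)$. Among stochastic tensors of format $(N,m)$, there is a nonempty open set of positive tensors with the following properties.
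 \begin{enumerate}[label=(\roman*)]
  \item There is a unique stochastic $Z$-eigenvector, and the power method converges to it from every point of $\Delta$.
  \item For Lebesgue-almost every initial condition in $\Delta$, the solution of~\eqref{eq:ODE} has no limit.
  \item For every $X_0$, almost surely, $w_n$ has no limit.
 \end{enumerate}
\end{theo}

The examples start from cyclic Lotka--Volterra dynamics with mutation (see~\cite{HS} for background), for which the power method spirals towards the uniform law. We add moves around the cycle in the opposite direction. They have no first-order effect on this spiral, but they rotate the field $V$ until it spirals outwards. The two theorems give a complete classification.

\begin{cor}[Classification of formats]\label{cor:class}
 The occupation measure converges almost surely for every positive stochastic tensor of format $(N,m)$ if and only if $N=2$ or $(N,m)=(3,3)$. The same holds with ``positive'' replaced by Assumption~\ref{H}.
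\end{cor}

\subsection{Organization of the article and notation}

Section~\ref{sec:SA} relates the walk to~\eqref{eq:ODE} and contains no new ideas. The Dulac function is constructed in Section~\ref{sec:dulac}. Theorem~\ref{theo:cv} is proved in Section~\ref{sec:pfcv}, and Theorem~\ref{theo:ncv} and Corollary~\ref{cor:class} in Section~\ref{sec:pfncv}.

We write $\one=(1,\dots,1)^\top$, $E_1=\{x:\one^\top x=1\}$ and $E_0=\{\xi:\one^\top\xi=0\}$. The interior of $\Delta$ in $E_1$ is $\Delta^\circ$. Differentials of maps defined on $\Delta$ are regarded as acting on $E_0$.

\section{Reduction to the differential equation}\label{sec:SA}

In this section the format is arbitrary and~\ref{H} holds. The map $\pi$ is rational and smooth near $\Delta$, and $\pi(\Delta)\subset\Delta^\circ$. Using a cutoff function, we extend $\pi_{|\Delta}$ to a smooth map on $E_1$ which is constant outside a compact set and takes its values in a compact convex subset of $\Delta^\circ$. Then~\eqref{eq:ODE} generates a flow $(\varphi_t)_{t\in\R}$ on $E_1$. By variation of constants, $\Delta$ is forward invariant and every compact invariant set lies in $\Delta^\circ$.

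Recall that a compact invariant set $L$ is \emph{internally chain recurrent} if, for all $p\in L$ and $\eta,T>0$, there are points $p=p_0,p_1,\dots,p_l=p$ of $L$, with $l\ge1$, and times $t_i\ge T$ such that $|\varphi_{t_i}(p_i)-p_{i+1}|<\eta$ for $0\le i<l$.

\begin{prop}[Limit set and unstable equilibria]\label{prop:SA}
 \begin{enumerate}[label=(\roman*)]
  \item Almost surely, the set of limit points of $(w_n)$ is connected and internally chain recurrent. The same is true of the limit set of any solution of~\eqref{eq:ODE} in $\Delta$.
  \item If $P$ is positive, $V(x^\star)=0$ and $DV(x^\star)$ has an eigenvalue with positive real part, then $\PP(w_n\to x^\star)=0$.
 \end{enumerate}
\end{prop}

\begin{proof}
 As in~\cite{B97}, we use the Poisson equation. Let $R=(I-M+\pi\one^\top)^{-1}$ and $K=RM-\pi\one^\top$. These matrices depend smoothly on $x\in\Delta$. Moreover $R(I-M)=I-\pi\one^\top$, the matrix $R$ maps $E_0$ onto itself, and the columns of $K$ lie in $E_0$. With
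 \[
  \varepsilon_{n+1}:=R(w_n)\big(e_{X_{n+1}}-M(w_n)e_{X_n}\big),
 \]
 which is a bounded martingale difference in $E_0$, we have
 \[
  e_{X_{n+1}}-\pi(w_n)=\varepsilon_{n+1}+K(w_n)(e_{X_n}-e_{X_{n+1}}).
 \]
 Set $\gamma_n=1/(n+N)$ and $z_n=w_n+\gamma_nK(w_n)e_{X_n}\in E_1$. Since $w_{n+1}-w_n=\gamma_{n+1}(e_{X_{n+1}}-w_n)$,
 \begin{align*}
  z_{n+1}-z_n&=\gamma_{n+1}\big(V(w_n)+\varepsilon_{n+1}\big)+(\gamma_{n+1}-\gamma_n)K(w_n)e_{X_n}\\
  &\quad+\gamma_{n+1}\big(K(w_{n+1})-K(w_n)\big)e_{X_{n+1}}.
 \end{align*}
 Hence $z_n-w_n=O(1/n)$ and
 \begin{equation}\label{eq:SA}
  z_{n+1}=z_n+\gamma_{n+1}\big(V(z_n)+\varepsilon_{n+1}+\varrho_{n+1}\big),
 \end{equation}
 where $(\varrho_n)$ is adapted and $|\varrho_n|\le C/n$ for a deterministic $C$.

 The series $\sum\gamma_n(\varepsilon_n+\varrho_n)$ converges almost surely, $(z_n)$ is bounded and $V$ is Lipschitz. The interpolation of $(z_n)$ is therefore a bounded asymptotic pseudo-trajectory of the flow~\cite[Proposition~4.1]{B99}. The limit set of such a curve, and in particular of a bounded solution, is connected and internally chain recurrent~\cite[Theorem~5.7]{B99}. This proves~(i).

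 For~(ii) we use the following theorem, which originates in~\cite{Pem} and~\cite{BD}; a corrected proof of the result of~\cite{BD} is given in~\cite[Section~2.2]{RT}. Assume that~\eqref{eq:SA} holds, where $V$ is $\mathcal C^2$ near its zero $x^\star$, $(\varepsilon_n)$ is a bounded martingale difference sequence, and $(\varrho_n)$ is adapted with $\sum|\varrho_n|^2<\infty$. Let $\varepsilon_n^+$ be the spectral projection of $\varepsilon_n$ associated with the eigenvalues of $DV(x^\star)$ with positive real part. If $\liminf_n\Exp[|\varepsilon^+_{n+1}|^2|\mathcal F_n]>0$ almost surely, then $\PP(z_n\to x^\star)=0$.

 When $P$ is positive, the entries of $M(x)$ are bounded below on $\Delta$. The conditional covariance of $e_{X_{n+1}}$ is then uniformly nondegenerate on $E_0$. So is that of $\varepsilon_{n+1}$, because $R(x)$ is an automorphism of $E_0$ depending continuously on $x\in\Delta$. The theorem thus applies.
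\end{proof}

\section{Area contraction}\label{sec:dulac}

Here $N=m=3$, Assumption~\ref{H} holds, and $(i,j,k)$ always denotes a permutation of $(1,2,3)$. For $y\in[0,\infty)^3$, let $q_{ij}(y)=\sum_lP_{jil}\,y_l$. On $\Delta$, this is the probability of a move from $i$ to $j$. By the Markov chain tree formula,
\[
 \pi_k=\frac{T_k}{S},\qquad T_k:=q_{ik}q_{jk}+q_{ij}q_{jk}+q_{ji}q_{ik},\qquad S:=T_1+T_2+T_3.
\]
The $T_k$ are quadratic forms with nonnegative coefficients, and~\ref{H} gives $T_k(e_l)>0$ for all $k$ and $l$.

\begin{defi}[Domination]
 The state $j$ \emph{dominates} the state $i$ if $P_{jij}+P_{jji}>1$.
\end{defi}

Two states cannot dominate each other, since $P_{jij}+P_{iij}\le1$ and $P_{jji}+P_{iji}\le1$. If every pair of states is comparable, we obtain a tournament on three vertices, which is transitive or cyclic. After relabelling the states, we are therefore in one of the three cases of the next statement.

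\begin{prop}[Dulac function]\label{prop:dulac}
 Define the quartic form $G$ as follows.
 \begin{enumerate}[label=(\alph*)]
  \item If neither of the states $1$ and $2$ dominates the other, $G=y_1y_2\,T_3(y)$.
  \item If $1$ dominates $2$ and $3$, $G=y_1^2y_2y_3$.
  \item If $2$ dominates $1$, $3$ dominates $2$ and $1$ dominates $3$, $G=y_1y_2y_3\sum_kT_k(e_k)\,y_k$.
 \end{enumerate}
 Then $\rho:=S/G$ is smooth and positive on $\Delta^\circ$, and $\dv_{E_1}(\rho V)<0$ on $\Delta^\circ$.
\end{prop}

We first reduce the proposition to a polynomial inequality on $(0,\infty)^3$, and then check this inequality in each case.

\subsection{Preliminary material}

Set $D_k=y_k\partial_{y_k}$, $f_{ij}=y_iq_{ij}$ and
\[
 r_k:=y_iy_jT_k=f_{ik}f_{jk}+f_{ij}f_{jk}+f_{ji}f_{ik}.
\]

\begin{lem}[Homogeneous criterion]\label{lem:crit}
 Let $G$ be a quartic form which is positive on $(0,\infty)^3$. If
 \begin{equation}\label{eq:Lambda}
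  \Lambda(G):=\sum_{k=1}^3\big(r_k\,D_kG-G\,D_kr_k\big)>0\qquad\text{on }(0,\infty)^3,
 \end{equation}
 then $\dv_{E_1}(SV/G)<0$ on $\Delta^\circ$.
\end{lem}

\begin{proof}
 Let $T=(T_1,T_2,T_3)^\top$ and consider, on $(0,\infty)^3$, the vector field
 \[
  H(y)=\frac{T(y)}{G(y)}-g(y)\,y,\qquad g(y):=\frac{S(y)}{G(y)\,\one^\top y}.
 \]
 It coincides with $SV/G$ on $\Delta^\circ$. Since $\one^\top H$ vanishes identically, the divergence of $H$ along $E_1$ equals its divergence in $\R^3$. The function $g$ is homogeneous of degree $-3$, so $\dv(g(y)y)=0$ by Euler's identity. Finally $\partial_k(T_k/G)=D_k(r_k/G)/(y_1y_2y_3)$, whence $\dv H=-\Lambda(G)/(y_1y_2y_3G^2)$.
\end{proof}

We split each $f_{ij}$ according to the state sampled from the past, which we call the \emph{colour} of the term:
\[
 f_{ij}=a_{ij}+c_{ij}+u_{ij},\qquad a_{ij}=P_{jij}\,y_iy_j,\quad c_{ij}=P_{jik}\,y_iy_k,\quad u_{ij}=P_{jii}\,y_i^2.
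\]
These terms have colours $j$, $k$ and $i$ respectively. We also set
\[
 b_{ij}:=a_{ij}+c_{ik}=(1-P_{iij})\,y_iy_j.
\]
Thus $j$ dominates $i$ if and only if $a_{ij}>b_{ji}$, and in that case
\begin{equation}\label{eq:dom}
 b_{ij}\ge a_{ij}>b_{ji}\ge a_{ji}.
\end{equation}

Write $r_k=\alpha_k+\beta_k+\delta_k$, where the three terms have degrees $2$, $1$ and $0$ in $y_k$. Then $D_kr_k=2\alpha_k+\beta_k$ and
\begin{equation}\label{eq:pos}
 \alpha_k=y_1y_2y_3\,T_k(e_k)\,y_k>0,\qquad \delta_k\ge y_iy_j^3\,T_k(e_j)>0.
\end{equation}

\begin{lem}[Expansion by colours]\label{lem:exp}
 Let $\beta_{ij}:=a_{ji}a_{kj}+b_{ji}c_{ki}$ and $d_k:=b_{ij}b_{ji}-a_{ij}a_{ji}\ge0$. Then
 \begin{equation}\label{eq:exp}
  \alpha_j=a_{kj}b_{ij}+c_{ki}a_{ij},\qquad \beta_i\ge\beta_{ij}+\beta_{ik},\qquad \delta_k\ge d_k,
 \end{equation}
 and
 \begin{equation}\label{eq:diff}
  \beta_{ij}-\alpha_j=a_{kj}(a_{ji}-b_{ij})+c_{ki}(b_{ji}-a_{ij}).
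 \end{equation}
\end{lem}

\begin{proof}
 Expand $r_k$ into products of two coloured terms. The degree in $y_k$ of such a product is its number of factors of colour $k$. The products in $r_j$ with two factors of colour $j$ are $a_{ij}a_{kj}$, $c_{ik}a_{kj}$ and $c_{ki}a_{ij}$, which gives $\alpha_j$. The products in $r_i$ with one factor of colour $i$, one of colour $j$, and no factor $u$, are $a_{ji}c_{ki}$, $a_{kj}a_{ji}$ and $c_{jk}c_{ki}$. Their sum is $\beta_{ij}$. The products in $r_k$ with no factor of colour $k$ and no factor $u$ are $c_{ik}c_{jk}$, $a_{ij}c_{jk}$ and $a_{ji}c_{ik}$. Their sum is $d_k$. All remaining products are nonnegative, so~\eqref{eq:exp} holds, and~\eqref{eq:diff} follows by subtraction.
\end{proof}

\subsection{A pair without domination}

In case~(a), we have $G=r_3$ and
\begin{equation}\label{eq:nodom}
 a_{12}\le a_{21}+c_{23},\qquad a_{21}\le a_{12}+c_{13}.
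\end{equation}
The situation is symmetric under the exchange of $1$ and $2$. Put $o_i=f_{ij}+f_{ik}>0$, so that
\[
 r_1=f_{31}o_2+f_{32}f_{21},\qquad r_2=f_{32}o_1+f_{31}f_{12},\qquad r_3=f_{13}o_2+f_{12}f_{23}.
\]
We have $D_1f_{1l}=f_{1l}+u_{1l}$ for $l=2,3$, while $D_1$ maps $f_{21},f_{23},f_{31},f_{32}$ to $a_{21},c_{23},a_{31},c_{32}$ respectively. Therefore
\begin{align*}
 D_1r_3&=r_3+u_{12}f_{23}+u_{13}o_2+a_{21}f_{13}+c_{23}o_1,\\
 D_1r_1&=a_{21}o_3+c_{23}f_{31}+a_{31}o_2+c_{32}f_{21}.
\end{align*}
Direct expansion gives $r_1f_{13}-r_3o_3=-f_{23}r_2$ and $r_1o_1-r_3f_{31}=f_{21}r_2$. Let
\[
 A:=a_{12}f_{13}-c_{13}f_{12},\qquad B:=a_{21}f_{23}-c_{23}f_{21}.
\]
Discarding the nonnegative terms in $u_{12}$ and $u_{13}$, we obtain
\[
 r_1D_1r_3-r_3D_1r_1\ge r_3\big[(c_{31}+u_{31})o_2+(a_{32}+u_{32})f_{21}\big]-Br_2.
\]
We add the symmetric inequality. As the term $k=3$ in~\eqref{eq:Lambda} vanishes, this yields
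\begin{equation}\label{eq:casea}
 \begin{aligned}
  \Lambda(r_3)&\ge r_3\big[a_{31}f_{12}+c_{31}o_2+u_{31}(f_{12}+o_2)\big]-f_{31}(Ao_2+Bf_{12})\\
  &\quad+r_3\big[a_{32}f_{21}+c_{32}o_1+u_{32}(f_{21}+o_1)\big]-f_{32}(Bo_1+Af_{21}).
 \end{aligned}
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
 Ao_2+Bf_{12}\le r_3\min(o_2,f_{12}).
\end{equation}
Indeed, the first inequality in~\eqref{eq:nodom} gives $a_{12}\le o_2$, and $a_{21}\le o_2$ is obvious. Hence $A\le o_2f_{13}$, $B\le o_2f_{23}$, and $Ao_2+Bf_{12}\le o_2r_3$. Next, $A\le f_{12}(f_{13}-c_{13})$, and the second inequality in~\eqref{eq:nodom} gives $B\le(f_{12}+c_{13})f_{23}$. Hence
\[
 Ao_2+Bf_{12}\le f_{12}r_3+f_{12}c_{13}(f_{23}-o_2)\le f_{12}r_3,
\]
and the claim is proved.

Since $f_{31}=a_{31}+c_{31}+u_{31}$, the bound~\eqref{eq:claim} shows that the first line of~\eqref{eq:casea} is at least $r_3o_2u_{31}$. By symmetry, the second line is at least $r_3o_1u_{32}$. Last, $u_{31}+u_{32}=(1-P_{333})y_3^2$ is positive because $M(e_3)$ is irreducible. So $\Lambda(r_3)>0$.

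\subsection{A state dominating the two others}

In case~(b), $G=y_1^2y_2y_3$ and
\[
 \frac{\Lambda(G)}G=2r_1+r_2+r_3-\sum_k(2\alpha_k+\beta_k)=\beta_1-\alpha_2-\alpha_3+2\delta_1+\delta_2+\delta_3.
\]
For $j=2,3$, the state $1$ dominates $j$, so $a_{j1}>b_{1j}$ and $b_{j1}>a_{1j}$ by~\eqref{eq:dom}. Then~\eqref{eq:diff} gives $\beta_{1j}\ge\alpha_j$. Thus $\beta_1\ge\alpha_2+\alpha_3$, and $\Lambda(G)>0$ by~\eqref{eq:pos}.

\subsection{Cyclic domination}

In case~(c), $G=\alpha_1+\alpha_2+\alpha_3$ and the three quantities
\[
 p_{12}:=a_{12}-b_{21},\qquad p_{23}:=a_{23}-b_{32},\qquad p_{31}:=a_{31}-b_{13}
\]
are positive. The situation is invariant under cyclic permutations of the states. By~\eqref{eq:pos}, $D_l\alpha_k=(1+\ind{l=k})\alpha_k$. With $\delta:=\delta_1+\delta_2+\delta_3$, it follows that
\[
 \Lambda(G)=\sum_k\alpha_k\big(\beta_k+\delta_k+\delta-\alpha_i-\alpha_j\big).
\]
Setting $\Pi_{ij}:=\alpha_i(\beta_{ij}-\alpha_j)+\alpha_j(\beta_{ji}-\alpha_i)$, we deduce from~\eqref{eq:exp} and~\eqref{eq:pos} that
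\begin{equation}\label{eq:casec}
 \Lambda(G)>\Pi_{12}+\Pi_{23}+\Pi_{31}+(\alpha_1+\alpha_2+\alpha_3)(d_1+d_2+d_3).
\end{equation}

\begin{lem}[Two estimates in the cyclic case]\label{lem:cyc}
 We have
 \begin{align}
  \Pi_{12}&\ge a_{31}b_{32}\,p_{12}^2-a_{31}a_{32}\,d_3,\label{eq:cyc1}\\
  a_{31}a_{32}\,d_3&\le(\alpha_2+\alpha_3)\,d_3+a_{23}b_{21}\,p_{31}^2.\label{eq:cyc2}
 \end{align}
\end{lem}

\begin{proof}
 Write $p=p_{12}$ and $p'=b_{12}-a_{21}$, so that $p'\ge p>0$ by~\eqref{eq:dom}. By Lemma~\ref{lem:exp},
 \begin{align*}
  \alpha_1&=a_{31}b_{21}+c_{32}a_{21}, & \beta_{21}-\alpha_1&=a_{31}p+c_{32}p',\\
  \alpha_2&=a_{32}b_{12}+c_{31}a_{12}, & \beta_{12}-\alpha_2&=-a_{32}p'-c_{31}p.
 \end{align*}
 Collecting the terms in $a_{31}$ and in $c_{32}$, we find
 \[
  \Pi_{12}=a_{31}\big[a_{32}(pb_{12}-p'b_{21})+c_{31}p^2\big]+c_{32}\big[a_{32}p'^2+c_{31}(p'a_{12}-pa_{21})\big].
 \]
 The second bracket is nonnegative, since $p'\ge p$ and $a_{12}\ge a_{21}$. In the first one, we use
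 \[
  pb_{12}-p'b_{21}=pp'-d_3\ge p^2-d_3,
 \]
 together with $a_{32}+c_{31}=b_{32}$. This gives~\eqref{eq:cyc1}.

 For~\eqref{eq:cyc2}, write $a_{31}=b_{13}+p_{31}$, and recall that $a_{23}\ge a_{32}$. On the one hand, $\alpha_3\ge a_{23}b_{13}\ge a_{32}b_{13}$. On the other hand, $\alpha_2\ge a_{32}b_{12}$ and $b_{12}b_{21}\ge d_3$, so that
 \[
  \alpha_2d_3+a_{23}b_{21}p_{31}^2\ge a_{32}\big(b_{12}d_3+b_{21}p_{31}^2\big)\ge2a_{32}p_{31}\sqrt{b_{12}b_{21}d_3}\ge a_{32}p_{31}d_3.
 \]
 Adding $\alpha_3d_3\ge a_{32}b_{13}d_3$ gives~\eqref{eq:cyc2}.
\end{proof}

The term $a_{23}b_{21}p_{31}^2$ in~\eqref{eq:cyc2} is a cyclic image of the term $a_{31}b_{32}p_{12}^2$ in~\eqref{eq:cyc1}. These terms therefore cancel when the two estimates are combined and summed over the cyclic permutations, and we get
\[
 \Pi_{12}+\Pi_{23}+\Pi_{31}\ge-(\alpha_2+\alpha_3)d_3-(\alpha_3+\alpha_1)d_1-(\alpha_1+\alpha_2)d_2.
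\]
By~\eqref{eq:casec}, $\Lambda(G)>0$. In view of Lemma~\ref{lem:crit}, the proof of Proposition~\ref{prop:dulac} is complete.

\section{Proof of Theorem~\ref{theo:cv}}\label{sec:pfcv}

We keep the setting of Section~\ref{sec:dulac} and start with two consequences of area contraction.

\begin{lem}[Invariant curves and equilibria]\label{lem:jordan}
 No Jordan curve in $E_1$ is invariant under the flow, and the set of equilibria is finite.
\end{lem}

\begin{proof}
 An invariant Jordan curve is a compact invariant set, so it lies in $\Delta^\circ$. The bounded region $\Omega$ that it encloses is invariant and relatively compact in $\Delta^\circ$. By Liouville's formula and Proposition~\ref{prop:dulac},
 \[
  0=\frac{\dd}{\dd t}\Big|_{t=0}\int_{\varphi_t(\Omega)}\rho\,\dd x=\int_\Omega\dv_{E_1}(\rho V)\,\dd x<0,
 \]
 which is absurd.

 The equilibria are the zeros in $\Delta$ of $\Phi(x)-x$, and none of them lies on $\partial\Delta$. They are thus the common zeros in $\Delta$ of two polynomials of degree at most $2$ on the plane $E_1$. If there were infinitely many, B\'ezout's theorem would provide a line or a nondegenerate conic, made of common zeros, which meets $\Delta$. A connected component of this curve meets $\Delta$ and avoids $\partial\Delta$, so it is an ellipse contained in $\Delta^\circ$. This ellipse would be an invariant Jordan curve.
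\end{proof}

We now use the following theorem of Bena\"im and Hirsch~\cite{BH}, see also~\cite[Section~6]{B99}. For a flow on the plane with isolated equilibria, every point of an internally chain recurrent set is an equilibrium, or lies on a periodic orbit, or lies on a cycle of orbits. Here a \emph{cycle of orbits} is a finite cyclic sequence of nonconstant orbits, each of which goes from an equilibrium to an equilibrium and ends where the next one starts.

A periodic orbit is an invariant Jordan curve. From a cycle of orbits one can extract a cycle which visits no equilibrium twice, and the closure of the latter is again an invariant Jordan curve. By Lemma~\ref{lem:jordan}, every connected internally chain recurrent set is therefore a single equilibrium. Proposition~\ref{prop:SA}~(i) then gives the convergence of the solutions of~\eqref{eq:ODE} and the almost sure convergence of $w_n$. The last assertion of Theorem~\ref{theo:cv} follows from Proposition~\ref{prop:SA}~(ii), applied to each of the finitely many unstable equilibria. \qed

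\begin{rk}
 Consider the Euler scheme $x_{n+1}=x_n+h_nV(x_n)$ in $\Delta$, with steps $h_n\in(0,1]$ such that $h_n\to0$ and $\sum h_n=\infty$. Its limit set is also connected and internally chain recurrent~\cite[Proposition~4.1 and Theorem~5.7]{B99}. Under the assumptions of Theorem~\ref{theo:cv}, it thus converges to a $Z$-eigenvector from every initial point.
\end{rk}

\section{Proof of Theorem~\ref{theo:ncv} and Corollary~\ref{cor:class}}\label{sec:pfncv}

We call a stochastic tensor \emph{oscillatory} if it satisfies~\ref{H} and if there is $x^\star\in\Delta$ such that:
\begin{enumerate}[label=$\mathbf{(O_{\arabic*})}$,ref=$\mathbf{(O_{\arabic*})}$]
 \item\label{O1} $\Phi^n(x)\to x^\star$ for every $x\in\Delta$, and $D\Phi(x^\star)$ has spectral radius less than $1$;
 \item\label{O2} $DV(x^\star)$ has an eigenvalue with positive real part.
\end{enumerate}
Under~\ref{O1}, the point $x^\star$ is the only equilibrium of~\eqref{eq:ODE}, and it lies in $\Delta^\circ$. Subsection~\ref{ss:red} reduces the problem to finding oscillatory tensors of formats $(4,3)$ and $(3,4)$. These are given in Subsections~\ref{ss:four} and~\ref{ss:three}.

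\subsection{Preliminary reductions}\label{ss:red}

\begin{lem}[Perturbation and extension]\label{lem:ext}
 The set of oscillatory tensors of a given format is open. If it is nonempty for the format $(N,m)$, then it is nonempty for every format $(N',m')$ with $N'\ge N$ and $m'\ge m$.
\end{lem}

\begin{proof}
 Let $P$ be oscillatory. Choose a norm on $E_0$ and a closed ball $\mathcal B\subset\Delta^\circ$ centred at $x^\star$ on which $\|D\Phi\|<1$. By compactness, some iterate $\Phi^n$ maps $\Delta$ into the interior of $\mathcal B$. For $P'$ close to $P$, Assumption~\ref{H} still holds, and the associated map $\Phi'$ is a contraction of $\mathcal B$ into itself whose $n$-th iterate maps $\Delta$ into $\mathcal B$. This gives~\ref{O1}, with a fixed point which depends continuously on $P'$. Property~\ref{O2} persists by continuity of the spectrum.

 To increase $m$, add indices on which the entries do not depend. This leaves $M$ unchanged on $\Delta$. To increase $N$, take a surjection $s$ from $\{1,\dots,N'\}$ onto $\{1,\dots,N\}$ and set
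 \[
  P'_{ijk_1\cdots k_{m-2}}=P_{s(i)s(j)s(k_1)\cdots s(k_{m-2})}\big/\#s^{-1}(s(i)).
 \]
 This tensor satisfies~\ref{H}. Let $\mathsf L:\R^{N'}\to\R^N$ sum the coordinates over each fibre of $s$, and let $\mathsf J:\R^N\to\R^{N'}$ spread each coordinate uniformly over its fibre. Then $\mathsf{LJ}=I$ and $M'(x)=\mathsf JM(\mathsf Lx)\mathsf L$, so that $\Phi'=\mathsf J\circ\Phi\circ\mathsf L$ and $\pi'=\mathsf J\circ\pi\circ\mathsf L$. The iterates of $\Phi'$ converge to $\mathsf Jx^\star$, where $D\Phi'$ and $D\pi'$ have the same nonzero eigenvalues as $D\Phi(x^\star)$ and $D\pi(x^\star)$ respectively. Hence $P'$ is oscillatory.
\end{proof}

Our examples have the form $M(x)=I+hQ(x)$, where $h>0$ is small and $Q(x)$ is an irreducible Markov generator whose columns sum to zero. Then $\pi$ does not depend on $h$, and $\Phi(x)=x+hF(x)$ with $F(x):=Q(x)x$.

\begin{lem}[A criterion in terms of $F$]\label{lem:F}
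 Assume that every solution of $\dot x=F(x)$ in $\Delta$ converges to $x^\star\in\Delta^\circ$, and that all eigenvalues of $DF(x^\star)$ have negative real part. Then~\ref{O1} holds for $h$ small enough. Assume moreover that a nonzero linear form $z:E_0\to\mathbb C$ satisfies
 \[
  z\big(DF(x^\star)\xi\big)=\lambda\,z(\xi),\qquad z\big(Q(x^\star)\xi\big)=-\kappa\,z(\xi),\qquad \xi\in E_0,
 \]
 with $\operatorname{Re}(\lambda\bar\kappa)>0$. Then~\ref{O2} holds.
\end{lem}

\begin{proof}
 Choose a scalar product on $E_0$ and $c>0$ such that $\langle DF(x^\star)\xi,\xi\rangle\le-2c|\xi|^2$. There is a ball $\mathcal B$ centred at $x^\star$ on which $\|D\Phi\|\le1-ch$ for all small $h$, and in which the flow of $F$ decreases the distance to $x^\star$. By compactness, there is a time $t_0$ at which this flow maps $\Delta$ into the ball of half the radius. Now $\Phi$ is the Euler scheme of step $h$ for $F$, which converges to the flow uniformly on $[0,t_0]\times\Delta$. So $\Phi^{\lfloor t_0/h\rfloor}(\Delta)\subset\mathcal B$ for small $h$, and~\ref{O1} follows.

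 Differentiating $Q(x)\pi(x)=0$ and $F(x)=Q(x)x$ at $x^\star=\pi(x^\star)$, and subtracting, gives
 \[
  Q(x^\star)\,DV(x^\star)=-DF(x^\star)\qquad\text{on }E_0.
 \]
 Thus $z(DV(x^\star)\xi)=(\lambda/\kappa)z(\xi)$, and $\lambda/\kappa$ is an eigenvalue of $DV(x^\star)$ with positive real part.
\end{proof}

\subsection{A third-order tensor on four states}\label{ss:four}

Label the states by $\Z/4\Z$ and set
\[
 P_{j+1,j,k}=h\big(1+6\,\ind{k=j+1}\big),\qquad P_{j-1,j,k}=h\big(1+50\,\ind{k=j+2}\big),\qquad P_{j+2,j,k}=0,
\]
the remaining mass being given to $P_{jjk}$. For $h\le1/52$ this is a stochastic tensor satisfying~\ref{H}. The generator $Q(x)$ jumps from $j$ to $j+1$ at rate $1+6x_{j+1}$ and to $j-1$ at rate $1+50x_{j+2}$. Hence
\[
 F_j(x)=6x_j(x_{j-1}-x_{j+1})+50(x_{j-1}x_{j+1}-x_jx_{j+2})+x_{j-1}+x_{j+1}-2x_j.
\]
We use the coordinates $u=x_0-x_2$, $v=x_1-x_3$ and $s=x_0+x_2-x_1-x_3$, which vanish at the uniform law $x^\star$. Let $W:=4(x_1x_3-x_0x_2)=u^2-v^2-s$. The equation $\dot x=F(x)$ reads
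\begin{equation}\label{eq:uvs}
 \dot u=-3v(1+s)-2u,\qquad \dot v=3u(1-s)-2v,\qquad \dot s=-12uv+50W-4s.
\end{equation}
It implies $\dot W=-54W$. The quantity $\ell:=u^2+v^2$ is at most $1$ on $\Delta$, and we have $|uv|\le\ell/2$ and $|uv(u^2-v^2)|\le\ell^2/4$. Therefore
\[
 \dot\ell=-12uv(u^2-v^2-W)-4\ell\le(6|W|-1)\,\ell.
\]
So $W\to0$, then $\ell\to0$, and finally $s\to0$: every solution converges to $x^\star$. By~\eqref{eq:uvs}, the eigenvalues of $DF(x^\star)$ are $-2\pm3\ii$ and $-54$.

Take $z(\xi)=\sum_j\ii^j\xi_j$, which corresponds to $u+\ii v$. Then $\lambda=-2+3\ii$. At $x^\star$, the forward and backward rates are $5/2$ and $27/2$, so that
\[
 \kappa=\tfrac52(1-\ii)+\tfrac{27}2(1+\ii)=16+11\ii,\qquad \operatorname{Re}(\lambda\bar\kappa)=-32+33>0.
\]
By Lemma~\ref{lem:F}, the tensor is oscillatory for small $h$.

\subsection{A fourth-order tensor on three states}\label{ss:three}

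Label the states by $\Z/3\Z$ and, for $h$ small, set
\[
 P_{j+1,j,k,l}=h\big(1+27\,\ind{k=j+1}\big),\qquad P_{j-1,j,k,l}=h\big(1+180\,\ind{k=j-1,\;l=j+1}\big),
\]
the remaining mass being given to $P_{jjkl}$. This tensor is positive. The forward and backward rates from $j$ are $1+27x_{j+1}$ and $1+180x_{j-1}x_{j+1}$. The second term of the backward rate carries the same flux $180x_0x_1x_2$ along each of the three edges, so it cancels in $F$:
\[
 F_j(x)=27x_j(x_{j-1}-x_{j+1})+1-3x_j.
\]
Solutions of $\dot x=F(x)$ enter $\Delta^\circ$ at once, and there
\[
 \frac{\dd}{\dd t}\log(x_0x_1x_2)=\frac1{x_0}+\frac1{x_1}+\frac1{x_2}-9.
\]
The right-hand side is positive except at the uniform law $x^\star$, so every solution converges to $x^\star$.

Take $z(\xi)=\sum_j\omega^j\xi_j$ with $\omega=e^{2\ii\pi/3}$. Since $(DF(x^\star)\xi)_j=9(\xi_{j-1}-\xi_{j+1})-3\xi_j$, we have $\lambda=-3+9\sqrt3\,\ii$, and the eigenvalues of $DF(x^\star)$ are $\lambda$ and $\bar\lambda$. At $x^\star$, the forward and backward rates are $10$ and $21$, so that
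\[
 \kappa=10(1-\omega)+21(1-\bar\omega)=\frac{93+11\sqrt3\,\ii}2,\qquad \operatorname{Re}(\lambda\bar\kappa)=\frac{-279+297}2>0.
\]
By Lemma~\ref{lem:F}, this tensor is also oscillatory for small $h$.

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{theo:ncv}]
 By Lemma~\ref{lem:ext} and the two examples, the oscillatory tensors of format $(N,m)$ form a nonempty open set. Positive tensors are open and dense among stochastic tensors, so the positive oscillatory tensors also form a nonempty open set. Let $P$ be one of them.

 Assertion~(i) follows from~\ref{O1}. If a solution of~\eqref{eq:ODE} converges, its limit is $x^\star$. By~\ref{O2} and the centre-stable manifold theorem, such a solution eventually lies in a fixed $\mathcal C^1$ submanifold $\mathcal W$ of $E_1$ of positive codimension. Its initial condition then belongs to the null set $\bigcup_{n\ge0}\varphi_{-n}(\mathcal W)$, which proves~(ii). Last, by Proposition~\ref{prop:SA}~(i), almost surely the only possible limit of $w_n$ is the equilibrium $x^\star$. By Proposition~\ref{prop:SA}~(ii), this limit has probability zero, which proves~(iii).
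\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
 By Theorems~\ref{theo:cv} and~\ref{theo:ncv}, it remains to prove convergence under~\ref{H} for $N=2$ and any $m$. In this case $E_1$ is a line. The equilibria are roots of the polynomial $\Phi_1(x)-x_1$, which does not vanish at $e_2$, so they are finitely many. No other point $p$ is chain recurrent. Indeed, if for instance $V(p)>0$, then $\varphi_t(x)\ge\varphi_1(p)>p$ for all $x\ge p$ and $t\ge1$, so a chain with $T=1$ and $\eta<\varphi_1(p)-p$ never returns to $p$. Proposition~\ref{prop:SA}~(i) now shows that $w_n$ converges almost surely.
\end{proof}

\end{document}
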